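\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On chiral polytopes having a simple group of Lie type as automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but finitely many of the groups $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$ are automorphism groups of chiral polytopes of rank four. The same holds for the simple orthogonal groups of dimension $n\geq7$ with $n\not\equiv2\pmod4$. We also show that a finite simple classical group of Lie rank $\ell$, over any field, is the automorphism group of a chiral polytope of each rank $r$ with $4\le r\le(\ell-69)/4$, and of none of rank greater than $10\ell+13$.
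\end{abstract}

\maketitle

\section{Introduction}

A finite simple group is often best understood through a geometry on which it acts, and abstract polytopes form a class of geometries in which all simple groups can be compared. A polytope is \emph{chiral} if its automorphism group has two orbits on flags and adjacent flags always lie in different orbits. A basic problem is to decide, for each $r$, which finite simple groups are automorphism groups of chiral polytopes of rank $r$.

In rank three the answer is known. By Leemans and Liebeck~\cite{LL}, every non-abelian finite simple group occurs other than $\Alt(7)$, $\PSL(2,q)$, $\PSL(3,q)$ and $\PSU(3,q)$. These are true exceptions (see the introduction of~\cite{LV}).

Chiral polytopes of every rank were first constructed by Pellicer~\cite{Pel}. All but finitely many alternating groups occur in rank four, by Conder, Hubard, O'Reilly-Regueiro and Pellicer~\cite{CHOP}, and the first three of these authors extended this to every higher rank~\cite{CHO}.

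Groups of Lie type have been treated one family at a time. Leemans, Moerenhout and O'Reilly-Regueiro~\cite{LMO} showed that most groups $\PSL(2,q)$ occur in rank four and that none occurs in higher rank. Leemans and Vandenschrick~\cite{LV} showed that $\PSL(3,q)$ occurs in rank four for $q\ge5$, in rank five for some $q$, and never in rank six or more. We know of no other published infinite family of simple groups of Lie type with chiral polytopes of rank at least four.

Our first result covers all exceptional groups apart from those of Suzuki and Ree, in every characteristic.

\begin{theorem}\label{rank4}
Let $G$ be one of the simple groups
\[ G_2(q),\quad {}^3D_4(q),\quad F_4(q),\quad E_6(q),\quad {}^2E_6(q),\quad E_7(q),\quad E_8(q), \]
or a simple orthogonal group of dimension $n\ge7$ with $n\not\equiv2\pmod4$. With finitely many exceptions, $G$ is the automorphism group of a chiral polytope of rank four.
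\end{theorem}

For the classical groups we obtain a whole interval of ranks. Throughout, the Lie rank of a group is the rank of its $BN$-pair.

\begin{theorem}\label{rankr}
Let $r\ge4$. Every finite simple classical group of Lie rank $\ell\ge4r+69$ is the automorphism group of a chiral polytope of rank $r$.
\end{theorem}

The dependence on $r$ is best possible up to a constant factor.

\begin{theorem}\label{bound}
If a finite simple subgroup of $\PGL(n,\overline{\FF}_p)$ is the automorphism group of a chiral polytope of rank $r$, then $r\le5n+3$. In particular, $r\le10\ell+13$ for a classical group of Lie rank $\ell$.
\end{theorem}

Together with~\cite{CHOP} and the classification of finite simple groups, Theorems~\ref{rank4} and~\ref{rankr} give the following.

\begin{corollary}\label{cor}
Let $G$ be a sufficiently large non-abelian finite simple group that is not the automorphism group of a chiral polytope of rank four. Then $G$ is a Suzuki group, a Ree group, or a classical group of Lie rank at most $84$. In the last case $G$ is linear, unitary, symplectic, or orthogonal of dimension $2$ modulo $4$.
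\end{corollary}

In both constructions, the groups of a facet and of a vertex-figure lie in opposite parabolic subgroups. Chiral polytopes for which these two groups are parabolic in nature go back to~\cite{LMO} and~\cite{LV}. Section~\ref{regular} also uses a form of the flat amalgamation property~\cite[Section 4E]{MS}, and the familiar method of generating a classical group from permutation matrices and one element of small support, as in~\cite{TZ}. The matrix argument in Section~\ref{sbound} is due to Kionke and Schesler~\cite{KS}.

Section~\ref{prelim} collects the results we quote. Section~\ref{srank4} proves Theorem~\ref{rank4} for each Lie type when $q$ is large. Section~\ref{regular} constructs regular polytopes for certain subgroups of the classical groups, and Section~\ref{srankr} uses them to prove Theorem~\ref{rankr}. Theorem~\ref{bound} is proved in Section~\ref{sbound}, and Section~\ref{conclusion} lists what remains open.

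\section{Preliminaries}\label{prelim}

Let $\Gamma$ be generated by involutions $\rho_1,\dots,\rho_k$ such that $\rho_i$ and $\rho_j$ commute when $|i-j|>1$. Write $\Gamma_{[i,j]}=\gen{\rho_i,\dots,\rho_j}$, which is trivial if $i>j$. The group $\Gamma$ is a \emph{string C-group} if $\gen{\rho_i\mid i\in I}\cap\gen{\rho_i\mid i\in J}=\gen{\rho_i\mid i\in I\cap J}$ for all $I$ and $J$. These are the automorphism groups of the regular polytopes.

\begin{lemma}[{\cite[Proposition 2E16]{MS}}]\label{C}
The group $\Gamma$ is a string C-group if and only if $\Gamma_{[i,j-1]}\cap\Gamma_{[i+1,j]}=\Gamma_{[i+1,j-1]}$ for all $i<j$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1 and Lemma 10]{SW}}]\label{SW}
A group $G$ is the automorphism group of a chiral polytope of rank $r$ if and only if it has non-trivial generators $\sigma_1,\dots,\sigma_{r-1}$ such that
\begin{itemize}
\item $(\sigma_i\sigma_{i+1}\cdots\sigma_j)^2=1$ for $i<j$ (string property);
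\item $\gen{\sigma_1,\dots,\sigma_{j-1}}\cap\gen{\sigma_i,\dots,\sigma_j}=\gen{\sigma_i,\dots,\sigma_{j-1}}$ for $2\le i\le j$ (intersection property);
\item no automorphism of $G$ inverts $\sigma_1$ and fixes $\sigma_1\cdots\sigma_i$ for all $i\ge2$.
\end{itemize}
\end{lemma}

An automorphism as in the last condition will be called a \emph{mirror}. The string property implies that $\sigma_i$ and $\sigma_j$ commute when $|i-j|>2$.

We use the estimates of Lang and Weil~\cite{LW} in the following form. An affine variety of dimension $d$ and degree $D$ has at most $Dq^d$ points over $\FF_q$. If it is absolutely irreducible and defined over $\FF_q$, it has $q^d+O(q^{d-1/2})$ points, where the constant depends only on $D$ and the ambient dimension.

For root subgroups and the commutator formula we refer to~\cite{Carter}, and for the classical groups and their automorphisms to~\cite[Chapter 2]{KL}. Recall that the unipotent radicals of two opposite proper parabolic subgroups generate a quasisimple group of Lie type.

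\section{Chiral polytopes of rank four}\label{srank4}

In this section the Lie type is fixed and $q=p^f$ is large. All implied constants depend only on the type.

\subsection{Notation}
Let $\bG$ be a simply connected simple algebraic group over $\FF_q$ such that $G$ is $\bG(\FF_q)$ modulo its centre. There are three cases.
\begin{itemize}
\item[(a)] $G$ is untwisted of type $G_2$, $F_4$, $E_7$, $E_8$, $B_m$ ($m\ge3$) or $D_m$ ($m\ge4$ even).
\item[(b)] $G$ has type ${}^3D_4$ or ${}^2D_m$ ($m\ge4$ even).
\item[(c)] $G$ has type $E_6$ or ${}^2E_6$.
\end{itemize}
In case (a) put $\bG_0=\bG$. Otherwise let $\bG_0$ be the subgroup fixed by the standard graph automorphism. It has type $G_2$ or $B_{m-1}$ in case (b), and type $F_4$ in case (c). Let $S$ be a split maximal torus of $\bG_0$, with root system $\Phi$. If $\Phi$ has only one root length, we call all roots long.

For $\beta\in\Phi$, let $U_\beta$ be the product of the root subgroups of $\bG$ whose roots restrict to $\beta$. It is a vector group on which $S$ acts through $\beta$. It has dimension one, except for short roots in cases (b) and (c). The \emph{coordinates} of an element of $U_\beta$ are its components in these root subgroups. We use the same letter for a subgroup of $\bG$ and for the image in $G$ of its $\FF_q$-points.

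Let $\alpha$ be the highest root of $\Phi$, and put
\[ \Psi=\{\beta\in\Phi\mid\gen{\beta,\alpha^\vee}=1\},\qquad Q=U_\alpha\prod_{\beta\in\Psi}U_\beta,\qquad t=\alpha^\vee(-1). \]
Let $L$ be the centraliser of the torus $\alpha^\vee$. The normaliser $P^-$ of $U_{-\alpha}$ is the parabolic subgroup opposite to $QL$. Since $\alpha^\vee$ is a fundamental coweight, the Weyl group of $L\cap\bG_0$ is transitive on the roots of each length in $\Psi$~\cite[Lemma 1]{ABS}.

The Weyl group of $\Phi$ contains $-1$. Let $b\in\bG_0(\FF_p)$ be its standard lift, which acts on $\bG_0$ as the Chevalley involution $x_\beta(y)\mapsto x_{-\beta}(-y)$. Then $b$ inverts $S$ and $b^2$ is central in $\bG$. On the roots of $\bG$, the element $b$ acts as the longest element of the Weyl group. This is $-1$ in cases (a) and (b), and minus the graph symmetry in case (c).

The set $\Psi$ splits into pairs $\{\beta,\alpha-\beta\}$, and these are the only pairs in $\Psi$ whose sum is a root. After choosing one root in each pair, we may write the elements of $Q$ as triples, with
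\[ (v,v',z)(w,w',y)=(v+w,\ v'+w',\ z+y+[v,w']). \]
Here $v$ and $v'$ collect the components at the chosen roots and at their partners, and $[\ ,\ ]$ is the commutator pairing. Conjugation by $t$ changes the signs of $v$ and $v'$. For $u=(v,v',z)$, let $v_\beta\in U_\beta$ denote its component at $\beta\in\Psi$.

For $h\in S$, the element $huh^{-1}tu^{-1}$ equals $yt$, where
\[ y=\bigl((h+1)v,\ (h+1)v',\ (\alpha(h)-1)z+[v,v']+[hv,v']\bigr). \]
Computing $y\cdot tyt$ gives
\begin{equation}\label{theta}
(huh^{-1}tu^{-1})^2=(0,0,\Theta_u(h)),\qquad \Theta_u=A(\alpha-1)+\sum_{\beta\in\Psi}c_\beta\,\beta .
\end{equation}
Here characters are viewed as functions on $S$, so that $\Theta_u$ is a Laurent polynomial. Its coefficients are $A=2z-[v,v']$ and, for each chosen root $\beta$, $c_\beta=-c_{\alpha-\beta}=[v_\beta,v_{\alpha-\beta}]$.

\subsection{A criterion}

\begin{lemma}\label{crit}
Suppose that $u\in Q(\FF_q)$ and $h\in S(\FF_q)$ satisfy the following conditions.
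\begin{enumerate}
\item The element $b$ normalises $uU_{-\alpha}u^{-1}$.
\item We have $v_\beta\ne0$ for every long $\beta\in\Psi$, and $G$ is generated by $b$, $U_\alpha$ and the subgroups $\FF_qv_\beta$ $(\beta\in\Psi)$.
\item $\Theta_u(h)=0$.
\item $t\in\gen{th}$.
\item For $\psi,\psi'\in\Phi$ and $0\le i<f$, the equality $\psi(h)=\psi'(h)^{p^i}$ holds only if $\psi=\psi'$ and $i=0$.
\end{enumerate}
Put $s=th$. Then
\[ \sigma_1=h,\qquad \sigma_2=us^{-1}u^{-1},\qquad \sigma_3=\sigma_2^{-1}b \]
generate a chiral polytope of rank four with automorphism group $G$.
\end{lemma}

\begin{proof}
We have $\sigma_1\sigma_2=huh^{-1}tu^{-1}$, $\sigma_2\sigma_3=b$ and $\sigma_1\sigma_2\sigma_3=hb$. The string property follows from (3) and~\eqref{theta}.

Let $H=\gen{\sigma_1,\sigma_2}$ and $K=\gen{\sigma_2,\sigma_3}$. By (4), $h$ is a power of $s$. So $H\le Q\gen{s}$, and $H$ contains $uhu^{-1}h^{-1}$. The components of this element are $(1-\beta(h))v_\beta$.

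By (5), the numbers $\beta(h)$ are different from $1$, each generates $\FF_q$, and no two are conjugate over $\FF_p$. Hence the image of $H\cap Q$ in $Q/U_\alpha$, being invariant under $h$, contains every $\FF_qv_\beta$. Taking commutators at a pair of long roots shows that the derived group of $H\cap Q$ is $U_\alpha$. So $H$ contains $U_\alpha$ and every $\FF_qv_\beta$, and the $\sigma_i$ generate $G$ by (2). In particular $\sigma_3\neq1$, since $H\ne G$.

By (1) we have $K\le uP^-u^{-1}$. Since $Q\gen{s}\cap P^-=\gen{s}$, we get $H\cap K=\gen{\sigma_2}$. The cyclic group $\gen{\sigma_1}\cap\gen{\sigma_2}$ is centralised by $H$ and inverted by $b$. It is therefore normal in $G$, hence trivial. Likewise $\gen{\sigma_2}\cap\gen{\sigma_3}$ is centralised by $K$ and inverted by $\sigma_1\sigma_2$, so it is trivial. This proves the intersection property.

A mirror would normalise $H$, hence its normal Sylow $p$-subgroup $H\cap Q$, and hence $U_\alpha$. As it inverts $h$, multiplication by $\alpha(h)$ and multiplication by $\alpha(h)^{-1}$ would be conjugate $\FF_p$-linear maps of $\FF_q$. Then $\alpha(h)$ and $\alpha(h)^{-1}$ would have the same minimal polynomial over $\FF_p$, contrary to (5).
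\end{proof}

\subsection{The choice of $u$}

\begin{lemma}\label{chooseu}
For large $q$, some $u\in Q(\FF_q)$ satisfies conditions (1) and (2) of Lemma~\ref{crit}, has $A\neq0$, and has $\Theta_u$ absolutely irreducible.
\end{lemma}

\begin{proof}
\emph{A family satisfying (1).} Fix a long root $\beta\in\Psi$, chosen in its pair. The roots $\beta$, $\alpha-\beta$ and $\alpha$ define a subgroup $\SL_3$ of $\bG_0$, on which $b$ acts as the inverse transpose. Take $y_1,y_2,y_3\in\FF_q^\times$ with $y_1^2+y_2^2+y_3^2=0$ and $y_1^2\ne y_3^2$, and put
\[ u_0=\begin{pmatrix}1&-y_2/y_1&y_1/y_3\\0&1&y_2/y_3\\0&0&1\end{pmatrix}. \]
The transvections in $u_0U_{-\alpha}u_0^{-1}$ have centre $(y_1,y_2,y_3)$, and their axis has the same coordinates. So $b$ normalises this group. At $u_0$ we have
\[ A=y_1/y_3-y_3/y_1\ne0,\qquad c_\beta=y_1/y_3+y_3/y_1,\qquad A^2-c_\beta^2=-4. \]

Let $\bC$ be the identity component of the centraliser of $b$ in $\bG$. For $k$ in an open neighbourhood of $1$ in $\bC$, there is a unique $u(k)\in Q$ with $ku_0\in u(k)P^-$. The map $k\mapsto u(k)$ is defined over $\FF_q$, and every $u(k)$ satisfies (1). For $n\in\bC\cap L$ we have $u(nk)=nu(k)n^{-1}$.

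\emph{The components of $u(k)$.} Let $\delta$ be a root of $L\cap\bG_0$. Then $b$ acts on the corresponding subgroup $\SL_2$ as conjugation by an element $n_\delta$ representing the reflection in $\delta$. The connected centraliser of $n_\delta$ in this $\SL_2$ is a one-dimensional torus if $p$ is odd, and a one-dimensional unipotent group if $p=2$. In both cases it contains $n_\delta$, and its Lie algebra has non-zero components at $\pm\delta$. Thus $n_\delta\in\bC\cap L$. By the transitivity of the Weyl group, $v_\gamma$ is not identically zero on $\bC$ for any long $\gamma\in\Psi$.

Let $\Delta$ be the set of short roots $\gamma\in\Psi$ with $\gen{\gamma,\beta^\vee}=1$. It has one element if $\Phi$ has type $G_2$ or $B$, and three if $\Phi$ has type $F_4$. We claim that
\begin{equation}\label{dominant}
k\longmapsto(v_\gamma)_{\gamma\in\Delta}\quad\text{is a dominant map to }\prod_{\gamma\in\Delta}U_\gamma .
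\end{equation}
Let $\gamma\in\Delta$ and $\delta=\beta-\gamma$, and let $\tilde\delta$ be a root of $\bG$ restricting to $\delta$. The Lie algebra of $\bC\cap L$ contains a vector $e_{-\tilde\delta}+\xi$, where $\xi$ involves only the $S$-weights $\delta$ and $0$. In cases (a) and (b), this follows from the previous paragraph applied to the $\SL_2$ of $\tilde\delta$. In case (c), $b$ exchanges this $\SL_2$ with one that commutes with it, and we use the subgroup of elements $x\cdot bxb^{-1}$.

Now $[e_{-\tilde\delta},e_\beta]=\pm e_{\beta-\tilde\delta}$. The other brackets of our vector with $e_\beta$ and $e_{\alpha-\beta}$ have weights $\beta$, $\alpha-\beta$ or $\alpha-\gamma$, none of which is in $\Delta$. So the differential of the map at $1$ is surjective, which proves~\eqref{dominant}. In case (a), it follows that no $v_\gamma$ with $\gamma\in\Psi$ vanishes identically.

\emph{The open conditions.} Each of the following conditions therefore holds on a non-empty open subset of $\bC$.
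\begin{itemize}
\item[(i)] $A\ne0$, and $v_\gamma\ne0$ for all long $\gamma\in\Psi$. In case (a), $v_\gamma\ne0$ for all $\gamma\in\Psi$.
\item[(ii)] If $\Phi$ has type $G_2$, then $A^2\ne c_\beta^2$ when $p$ is odd, and $c_\gamma\ne0$ for short $\gamma\in\Psi$ when $p=2$.
\item[(iii)] In case (b), with $\Delta=\{\gamma\}$, the coordinates of $v_\gamma$ do not all have the same square.
\item[(iv)] In case (c), the elements $x_1,x_2$ defined below have non-zero coordinates, and $[x_1,x_2]$ and $x_3$ are linearly independent.
\end{itemize}
For (ii) with $p=2$, apply case (a) to $\bG_0$, where $c_\gamma=\pm3v_\gamma v_{\alpha-\gamma}$.

For (iv), note that the three roots of $\Delta$ differ by short roots. So they represent the three orbits on short roots of the Weyl group $W(D_4)$ of the long roots. Choose roots $\eta_1,\eta_2,\eta_3$, one in each orbit, with $\eta_1+\eta_2=\eta_3$. Let $x_i\in U_{\eta_i}$ be the conjugates of the $v_\gamma$ $(\gamma\in\Delta)$ under fixed lifts of elements of $W(D_4)$ to the subgroup generated by the long root subgroups of $G$. Up to signs, the commutator map $U_{\eta_1}\times U_{\eta_2}\to U_{\eta_3}$ is the coordinatewise product. So (iv) is possible by~\eqref{dominant}.

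The variety $\bC$ is absolutely irreducible and defined over $\FF_q$. Both $\bC$ and the closed subset where some condition fails have bounded degree. By the Lang--Weil estimates, for large $q$ some $k\in\bC(\FF_q)$ satisfies (i)--(iv). Put $u=u(k)$.

\emph{Condition (2).} Let $M$ be the subgroup generated as in (2). In case (a) it contains $Q$ and $bQb^{-1}$, so $M=G$. In the other cases it contains $U_{\pm\gamma}$ for all long $\gamma\in\Psi$, hence all long root subgroups.

In case (b), the subgroups $U_{\pm\gamma}$ generate $\SL(2,q^e)$ or $\PSL(2,q^e)$, with $e=2$ or $3$. By (iii), $v_\gamma^2\notin\FF_q$. The group $M$ contains $x_{\pm\gamma}(\FF_qv_\gamma)$, and products of these elements have the traces $2+\lambda v_\gamma^2$ with $\lambda\in\FF_q$. By Dickson's list of subgroups~\cite[II.8.27]{Hup}, $M$ contains $U_\gamma$. Conjugating by $b$ and by the long root subgroups gives all short root subgroups.

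In case (c), $M$ contains the lines $\FF_qx_i$, so it contains $U_{\eta_3}$ by (iv). Commutators with $bx_1b^{-1}$ and $bx_2b^{-1}$ then give $U_{\eta_2}$ and $U_{\eta_1}$, and conjugation gives all short root subgroups. Thus $M=G$ in all cases.

\emph{Irreducibility.} Write $S$ as the direct product of the image of $\alpha^\vee$ and a subtorus $S'$, and let $\lambda$ be the coordinate on the first factor. Then
\[ \Theta_u=A\alpha'\lambda^2+\theta\lambda-A, \]
where $\alpha'$ is the restriction of $\alpha$ to $S'$, and $\theta$ has one monomial for each $\gamma\in\Psi$ with $c_\gamma\ne0$. The two extreme coefficients are units. So a proper factorisation has the form $A\alpha'(\lambda-m_1)(\lambda-m_2)$, where $m_1$ and $m_2$ are scalar multiples of monomials. Then $\theta$ has at most two terms.

Unless $\Phi$ has type $G_2$, the set $\Psi$ contains at least four long roots, which is a contradiction. In type $G_2$, the two terms must be those of $\beta$ and $\alpha-\beta$, and comparing constant terms gives $A^2=c_\beta^2$. This is excluded by (ii).
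\end{proof}

\subsection{The choice of $h$}

\begin{lemma}\label{chooseh}
Let $u$ be as in Lemma~\ref{chooseu}. For large $q$, some $h\in S(\FF_q)$ satisfies conditions (3), (4) and (5) of Lemma~\ref{crit}.
\end{lemma}

\begin{proof}
Let $Y\subset S$ be the absolutely irreducible hypersurface $\Theta_u=0$, and let $d=\dim Y$. If $p=2$, then $t=1$, condition (4) is empty, and we put $\tilde Y=Y$. If $p$ is odd, let $\zeta$ generate $\FF_q^\times$. We look for $h$ of the form $\alpha^\vee(-\zeta)x^2$ with $x\in S(\FF_q)$. Then $(th)^{(q-1)/2}=t$, so (4) holds. In this case let $\tilde Y$ be the preimage of $Y$ under $x\mapsto\alpha^\vee(-\zeta)x^2$.

We first show that $\tilde Y$ is absolutely irreducible when $p$ is odd. By Kummer theory, it suffices to show that a character $\psi$ of $S$ which is a square in $\overline{\FF}_p(Y)$ is already the square of a character.

Let $\beta\in\Psi$ be long. The cocharacter $\nu_0=2\alpha^\vee-\beta^\vee$ is orthogonal to $\beta$, and positive on $\alpha$ and on $\Psi\setminus\{\beta\}$. The same is true of $\nu=N\nu_0+\nu'$, for any cocharacter $\nu'$ orthogonal to $\beta$ and any large $N$. Let $y_0$ be a generic point of $S'$, with coordinates in an algebraically closed field $\Omega$, and let $T$ be a variable. Then
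\[ \Theta_u\bigl(\nu(T)\,y_0\,\alpha^\vee(w)\bigr)\equiv-A+c_\beta\,\beta(y_0)\,w\pmod T . \]
By Hensel's lemma, the left side vanishes at a unit $w\in\Omega[[T]]$. This gives a generic point of $Y$ over $\Omega((T))$ at which $\psi$ has valuation $\gen{\psi,\nu}$. So $\gen{\psi,\nu}$ is even, and therefore $\psi$ is even on the whole lattice $\beta^\perp$.

The same holds for $\alpha-\beta$. Since $(2\alpha^\vee-\beta^\vee)+(2\alpha^\vee-(\alpha-\beta)^\vee)=3\alpha^\vee$, the number $\gen{\psi,\alpha^\vee}$ is even too. The cocharacter lattice is $\beta^\perp\oplus\mathbb{Z}\alpha^\vee$, so $\psi$ is a square.

Hence, for every $p$ and large $q$, the variety $\tilde Y$ has at least $q^d/2$ points over $\FF_q$. It remains to discard those for which (5) fails. Exchanging $\psi$ and $\psi'$ if necessary, we need only consider $i\le f/2$. A failure means that $h$ lies in the kernel of the non-trivial character $\psi-p^i\psi'$.

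Such a kernel cannot contain $Y$. Otherwise $Y$ would be a translate of a subtorus, and $\Theta_u$ would have only two terms. By B\'ezout's theorem, each kernel therefore accounts for $O(p^iq^{d-1})$ points of $\tilde Y$. The total is $O(q^{d-1/2})$, which is less than $q^d/2$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank4}]
Lemmas~\ref{crit}, \ref{chooseu} and~\ref{chooseh} leave only finitely many groups of each type. The orthogonal groups of Lie rank at least $85$ are covered by Theorem~\ref{rankr}, whose proof does not use this section.
\end{proof}

\section{Regular polytopes for subgroups of classical groups}\label{regular}

Fix $r\ge4$ and put $k=r-1$. Let $G$ be a simple classical group of Lie rank $\ell\ge4r+69$ in characteristic $p$, with natural module $V$. We regard odd-dimensional orthogonal groups in characteristic $2$ as symplectic groups. We write $\Cl(V)$ for $\SL(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, so that $G$ is $\Cl(V)$ modulo scalars. The same notation is used for subspaces.

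\subsection{The generators}
Let $m\equiv2\pmod4$ be maximal such that $4r+m+27$ is at most $\dim V$ in the linear case, and at most $\ell$ otherwise. Then $m\ge42$. Let $X$ consist of the $m+27$ points
\[ 1,\dots,m,\qquad d_1,d_2,d_3,\qquad x_1,x_1',\dots,x_{10},x_{10}',\qquad w_1,\dots,w_4 . \]
Let $E$ be a space of dimension $4r+|X|$ with basis
\[ a_i^\pm,\ b_i^\pm\ \ (1\le i\le k),\qquad c_1^\pm,\ c_2^\pm,\qquad e_x\ \ (x\in X). \]
Let $A$, $B$ and $C$ be the spans of the $a_i^\pm$, the $b_i^\pm$ and the $c_i^\pm$. We write $\kappa$ for the exchange of the superscripts $+$ and $-$. Stars denote the dual basis.

In the linear case write $V=E\oplus V_0$, with $\dim V_0\le3$. Otherwise write $V=(E\oplus E^*)\perp V_0$, where $E$ and $E^*$ are totally singular and $V_0$ has Witt index at most $3$. In all cases $\SL(E)$ is a subgroup of $\Cl(V)$, acting contragrediently on $E^*$ and trivially on $V_0$.

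For $Y\subseteq X$, let $T_Y$ be the span of the $e_x$ with $x\in Y$, together with the $e_x^*$ if $V$ carries a form. Put $T=T_X\oplus V_0$. The \emph{core} is the span of the remaining basis vectors. We view $\Alt(X)$, $\Cl(T_Y)$ and $\Cl(T)$ as subgroups of $\Cl(V)$ that act trivially on the obvious complements.

Define three permutations of $X$ by
\begin{align*}
\pi_1&=(1\ d_1)(d_2\ d_3)\prod_{j=1}^{10}(4j\ \ x_j)(4j{+}1\ \ x_j'),\\
\pi_2&=(1\ 2)(3\ 4)\cdots(m{-}1\ \ m)\,(d_1\ d_2)(x_9\ w_1)(x_9'\ w_2)(x_{10}\ w_3)(x_{10}'\ w_4)\prod_{j=1}^8(x_j\ x_j'),\\
\pi_3&=(2\ 3)(4\ 5)\cdots(m{-}2\ \ m{-}1)\prod_{j=1}^{10}(x_j\ x_j').
\end{align*}
They are even, and $\pi_1$ commutes with $\pi_3$.

Put $J_1=\{x_1,x_2,x_3\}$, $J_2=\{x_4,\dots,x_8\}$ and $I=\{x_j,x_j'\mid j\le8\}$. The group $\Cl(T_{J_1})$ is one of $\SL(3,q)$, $\mathrm{SU}(6,q)$, $\mathrm{Sp}(6,q)$ and $\Omega^+(6,q)$, so it is quasisimple. Every non-trivial element of a finite simple group lies in a generating pair~\cite{GK}. So there is $z_1$ such that $(x_1\ x_2\ x_3)$ and $z_1$ generate $\Cl(T_{J_1})$.

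The space $T_{J_2}$ contains a copy of $V_0$, which we take to be isometric if there is a form. Let $z_2$ be an involution that exchanges $V_0$ with this copy and fixes a complement of it in $T_{J_2}$. If there is a form, we take the orthogonal complement, so that $z_2$ is an isometry. If $V_0=0$, put $z_2=1$. Define
\[ \tau_1=\pi_1,\qquad \tau_2=(z_1z_2)^{-1}\pi_2(z_1z_2),\qquad \tau_3=\pi_3 . \]
These are involutions of $\Cl(T)$. The element $\tau_2$ exchanges $V_0$ with a subspace of $T_I$, and it preserves a complement $W$ of that subspace in $T_I$.

Put $a_{k+1}^+=e_{w_1}$, $a_{k+1}^-=e_{w_2}$, $b_{k+1}^+=e_{w_3}$ and $b_{k+1}^-=e_{w_4}$. For $1\le i\le k$, let $\rho_i'\in\GL(E)$ be the following map.
\begin{itemize}
\item For each superscript, $a_i\mapsto-a_i$, \ $a_{i+1}\mapsto a_{i+1}+a_i$ \ and \ $b_i\mapsto-b_i+b_{i+1}$.
\item It acts as $\kappa$ on the $a_j^\pm$ and $b_j^\pm$ with $j<i$, and also on $C$ if $i\ge2$.
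\item It fixes all other basis vectors.
\end{itemize}
Each $\rho_i'$ is an involution of determinant $1$, and $\rho_i'$ commutes with $\rho_j'$ when $|i-j|>1$. Finally put
\[ \rho_i=\rho_i'\ \ (i\le k-3),\qquad \rho_{k-2}=\rho_{k-2}'\tau_1,\qquad \rho_{k-1}=\rho_{k-1}'\tau_2,\qquad \rho_k=\rho_k'\tau_3 . \]
For $i<k$, the map $\rho_i'$ acts only on the core. The permutations $\pi_1$ and $\pi_3$ fix the points $w_j$. So the $\rho_i$ are involutions of $\Cl(V)$, and $\rho_i$ commutes with $\rho_j$ when $|i-j|>1$. Let $\Gamma=\gen{\rho_1,\dots,\rho_k}$.

We grade $V$ by giving $A$, $c_1^\pm$, $c_2^\pm$, $T$ and $B$ the degrees $3$, $2$, $1$, $0$ and $-1$. Dual vectors receive the opposite degrees. Let $P$ be the group of linear maps preserving each subspace $V_{\ge d}$, and let $L$ be the subgroup preserving each $V_d$. Let $Q^-$ be the group of maps $y$ with $(y-1)V_d\subseteq V_{<d}$ for all $d$. Then
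\begin{equation}\label{PL}
\Gamma\le P,\qquad \Gamma_{[1,k-1]}\le L,\qquad Q^-L\cap P=L,
\end{equation}
and $L$ normalises $Q^-$.

\subsection{Some characters and subgroups of $\Gamma$}
Let $A_{\le i}$ be the span of the $a_j^\pm$ with $j\le i$. It is invariant under $\Gamma$. On $A_{\le i}/A_{\le i-1}$, the generator $\rho_j$ acts as $\kappa$ if $j>i$ and as a scalar otherwise. So there is a homomorphism $\omega_i\colon\Gamma\to\{\pm1\}$ with $\omega_i(\rho_j)=-1$ exactly when $j>i$.

There is also a homomorphism that takes the value $-1$ on $\rho_1$ and on no other generator. For odd $p$ it is given by the action on $a_1^++a_1^-$. For $p=2$ it is given by the action on the span of $a_1^++a_1^-$ and $a_2^++a_2^-$, where only $\rho_1$ acts non-trivially. Its product with $\omega_1$ sends every $\rho_i$ to $-1$. We denote the kernel of this product by $\Gamma^+$.

\begin{lemma}\label{tail}
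The group $\Gamma_{[k-2,k]}$ contains $\Cl(T_X)$. Hence so does $\Gamma^+$.
\end{lemma}

\begin{proof}
The element $\tau_1\tau_2$ permutes the points $2,1,d_1,d_2,d_3$ in a $5$-cycle. On $V_0\oplus\tau_2V_0\oplus\tau_1\tau_2V_0\oplus\tau_2\tau_1\tau_2V_0$ its order divides $4$. On $W\oplus\tau_1W\oplus\tau_2\tau_1W$ its order divides $6$. It permutes the remaining points in cycles of length $2$ or $4$. Thus $y=(\rho_{k-2}\rho_{k-1})^{12}$ acts on $T$ as a $5$-cycle.

Let $Y_0=\{1,2,3,d_1,d_2,d_3\}$. The group $\gen{y,\rho_ky\rho_k}$ preserves $T_{Y_0}$ and its obvious complement. On $Y_0$ it is $2$-transitive and contains the $3$-cycle $[y,\rho_k]$, so it induces $\Alt(Y_0)$. On the complement it is block triangular, with trivial block in degree $0$ and soluble blocks elsewhere. The last term of its derived series is therefore $\Alt(Y_0)$ itself.

Let $Y\supseteq Y_0$ be maximal with $\Alt(Y)\le\Gamma_{[k-2,k]}$. The elements $\rho_{k-2}$, $\rho_{k-1}$ and $\rho_k$ conjugate permutations in the same way as $\pi_1$, $\pi_2$ and $\pi_3$. For $\rho_{k-1}$ this requires the support to avoid $I$, and for $\rho_k$ it requires the support to avoid the $w_j$.

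Two alternating groups on overlapping sets of size at least $3$ generate the alternating group on the union. Since $Y$ contains the point $1$ and its images under all three $\pi_i$, it is closed under $\pi_1$, under $\pi_3$, and under $\pi_2$ outside $I$. These moves connect $X$, so $Y=X$.

In particular $\pi_2\rho_{k-1}\in\Gamma_{[k-2,k]}$. This element preserves $T_{J_1}$ and its complement, and it acts on $T_{J_1}$ as $z_1$. So the normal closure of $(x_1\ x_2\ x_3)$ in $\gen{(x_1\ x_2\ x_3),\pi_2\rho_{k-1}}$ is $\Cl(T_{J_1})$. The conjugates of this group under $\Alt(X)$ contain all root subgroups of $\Cl(T_X)$. The last assertion holds because $\Cl(T_X)$ is perfect.
\end{proof}

\subsection{The intersection property}

\begin{lemma}\label{string}
The group $\Gamma$ is a string C-group.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{C}. The case $j=i+1$ is clear, so let $j\ge i+2$.

Suppose first that $i\le k-3$. Write $V=V'\oplus V''$, where $V'$ is spanned by $C$, the $a_l^\pm$ and $b_l^\pm$ with $l\le i$, and their duals if there is a form. The space $V''$ is spanned by $V_0$ and the remaining basis vectors. The group $\Gamma_{[i+1,k]}$ preserves both summands. It acts on $V'$ as $1$ or $\kappa$, according to the value of $\omega_i$. So an element of $\Gamma_{[i+1,k]}$ is determined by its value under $\omega_i$ and its action on $V''$.

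For the larger group $\Gamma_{[i,k]}$, the space $V''$ is still a subquotient of $V$. We obtain it by factoring out the $a_l^\pm$ and $(b_l^\pm)^*$ with $l\le i$. The generator $\rho_i$ acts trivially on this subquotient, and $\omega_i(\rho_i)=1$.

Now let $y\in\Gamma_{[i,j-1]}\cap\Gamma_{[i+1,j]}$. Write $y$ as a word in $\rho_i,\dots,\rho_{j-1}$ and delete every occurrence of $\rho_i$. The resulting element of $\Gamma_{[i+1,j-1]}$ has the same value under $\omega_i$ and the same action on $V''$ as $y$. It therefore equals $y$.

It remains to treat $(i,j)=(k-2,k)$. It suffices to show that an element $y\in\Gamma^+$ lying in both $\Gamma_{[k-2,k-1]}$ and $\Gamma_{[k-1,k]}$ is trivial. Such a $y$ is a power of $\rho_{k-2}\rho_{k-1}$ and a power of $\rho_{k-1}\rho_k$. Applying $\omega_{k-2}$ shows that $y=(\rho_{k-2}\rho_{k-1})^{2e}$ for some $e$.

On $A$, the element $(\rho_{k-2}\rho_{k-1})^2$ is given by
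\[ a_k\mapsto a_k-\kappa a_{k-2},\qquad a_{k-1}\mapsto a_{k-1}+(1+\kappa)a_{k-2}, \]
and it fixes the other basis vectors. But $\Gamma_{[k-1,k]}$ preserves the span of $a_{k-1}^\pm$ and $a_k^\pm$. So $p$ divides $e$, and $y$ is trivial on $A$. It is also trivial on $C$, and on $B$, which is the dual of $A$ as a module for $\Gamma_{[1,k-1]}$. Hence $y$ is trivial on the core.

The cyclic group $\gen{y}$ is normal in $\Gamma_{[k-2,k]}$. So it is centralised by the perfect group $\Cl(T_X)$, and $y$ acts on $T_X$ as a scalar. This scalar is $1$, since $y$ fixes $e_1+e_2+e_{d_1}+e_{d_2}+e_{d_3}$. By normality, $y$ is also trivial on $\tau_2T_X$, which contains $V_0$. So $y=1$.
\end{proof}

\section{Chiral polytopes of rank $r$ for classical groups}\label{srankr}

We keep the notation of Section~\ref{regular}. In the linear case, the $e_x^*$ are coordinate functionals on $V$.

\begin{lemma}\label{over}
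Let $\Cl(T_X)\le M\le\Cl(V)$. Suppose that $M$ is generated by elements each of which maps $(e_1,e_1^*)$ to $(e_x,e_x^*)$ for some $x\in X$. Suppose also that $T_X$ generates $V$ as an $M$-module and, in the linear case, that the $e_x^*$ generate $V^*$. Then $M=\Cl(V)$.
\end{lemma}

\begin{proof}
Let $T'$ be the complement of $T_X$ fixed by $\Cl(T_X)$. Assume first that $V$ carries a form. Let $R_x$ be the unipotent radical of the stabiliser of $\gen{e_x}$ in $\Cl(V)$. There is a natural surjection $R_x\to e_x^\perp/\gen{e_x}$. Its kernel consists of transvections with centre $e_x$, and so lies in $\Cl(T_X)$. Let $D_x\subseteq e_x^\perp$ be the preimage of the image of $M\cap R_x$.

Since $\Cl(T_X)\le M$, we have $D_x=(T_X\cap e_x^\perp)\oplus D$ for an additive subgroup $D$ of $T'$. The group $\Cl(T_X)$ maps $e_x$ to every non-zero multiple of every $e_y$. Hence $D$ is a subspace and does not depend on $x$.

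Each generator of $M$ maps $D_1$ onto some $D_x$, and $e_1^*$ to $e_x^*$. So it preserves $T_X\oplus D=D_1+\gen{e_1^*}$. It follows that $D=T'$ and $R_1\le M$. A conjugate of $R_1$ under $\Cl(T_X)$ is opposite to $R_1$, so $M=\Cl(V)$.

In the linear case, apply the same argument to the transvections $v\mapsto v+e_x^*(v)z$ with $z\in\ker e_x^*$. It shows that $M$ contains all transvections with axis $\ker e_1^*$. Dually, $M$ contains all transvections with centre $e_1$. These two sets generate $\SL(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankr}]
Let $\eta$ be the unipotent map
\[ a_1\mapsto a_1+c_1,\qquad c_1\mapsto c_1+c_2,\qquad c_2\mapsto c_2+b_1,\qquad b_1\mapsto b_1 . \]
Let $g\in\SL(E)$ act as $\eta$ on $a_1^-,c_1^-,c_2^-,b_1^-$ and as $\eta^{-1}$ on $a_1^+,c_1^+,c_2^+,b_1^+$, and fix the other basis vectors. Then $g\in Q^-$. For $i\ge2$, the element $\rho_i$ acts as $\kappa$ on these eight vectors and preserves the obvious complement. So $\rho_i$ inverts $g$. Put
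\[ \sigma_1=g\rho_1,\qquad \sigma_i=\rho_{i-1}\rho_i\quad(2\le i\le k). \]
We show that the images of these elements in $G$, which are clearly non-trivial, satisfy the conditions of Lemma~\ref{SW}.

\emph{String property.} For $i<j$, the product $\sigma_i\cdots\sigma_j$ equals $g\rho_j$ if $i=1$ and $\rho_{i-1}\rho_j$ otherwise. Both are involutions.

\emph{Intersection property.} Let $2\le i\le j\le k$. Suppose that $y\in\gen{\sigma_1,\dots,\sigma_{j-1}}$ is a scalar multiple of $y'\in\gen{\sigma_i,\dots,\sigma_j}$. Then $y\in Q^-\Gamma_{[1,j-1]}$ and $y\in P$, so $y\in\Gamma_{[1,j-1]}$ by~\eqref{PL}. Since $\G\Gamma$ fixes $c_1^++c_1^-$, we have $y=y'$. By Lemma~\ref{string},
\[ y\in\Gamma_{[1,j-1]}\cap\Gamma_{[i-1,j]}\cap\Gamma^+=\Gamma_{[i-1,j-1]}\cap\Gamma^+=\gen{\sigma_i,\dots,\sigma_{j-1}} . \]

\emph{Generation.} The group $M=\gen{\sigma_1,\dots,\sigma_k}$ is generated by the $g\rho_i$. It contains $\Gamma^+$, and hence $\Cl(T_X)$. Each $g\rho_i$ maps $(e_1,e_1^*)$ to some $(e_x,e_x^*)$.

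A subspace that is invariant under one $\rho_i$ generates the same module under $\Gamma^+$ as under $\Gamma$. This applies to $T_X$, which is invariant under $\rho_{k-2}$. So the $\Gamma^+$-module generated by $T_X$ contains $V_0$. Since $(\rho_i-1)a_{i+1}=a_i$ for all $i$, it also contains $A$.

Let $D$ be the $M$-module generated by $T_X$. The element $\sigma_2$ acts on $C$ as $\kappa$, and
\[ g\rho_2a_1^+=a_1^-+c_1^-,\quad g\rho_2c_1^+=c_1^-+c_2^-,\quad g\rho_2c_2^+=c_2^-+b_1^-,\quad g\rho_2b_1^-=b_1^+ . \]
So $D$ contains $C$ and $b_1^\pm$. The span of $b_1^\pm$ is invariant under $\rho_2$, and $(\rho_i+1)b_i=b_{i+1}$. Hence $D$ contains $B$.

The same argument applies to the dual basis, after exchanging $a$ with $b$, $c_1$ with $c_2$, and $+$ with $-$. It shows that the $\Gamma^+$-module generated by the $e_x^*$ contains the $(b_i^\pm)^*$. It also shows that the $M$-module generated by them contains $E^*$, and $V_0^*$ in the linear case. Lemma~\ref{over} now gives $M=\Cl(V)$.

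\emph{Chirality.} Suppose that $G$ has a mirror. Follow it by the map $y\mapsto g^{-1}yg$. We obtain an automorphism $\psi$ with $\psi(g\rho_i)=g^{-1}\rho_i$ for all $i\ge1$. In particular $\psi$ fixes $\Gamma^+$ elementwise.

The automorphism $\psi$ is induced by a semilinear map $\varphi$ from $V$ to $V$ or, in the linear case, possibly from $V$ to $V^*$. As $\Cl(T_X)$ is perfect, $\varphi$ commutes with it. The natural module of $\Cl(T_X)$ is absolutely irreducible. It is not isomorphic to a proper Galois twist of itself, nor, in the linear case, to a twist of its dual. So $\varphi$ is a linear map of $V$, and after scaling it fixes $T_X$ pointwise and preserves $T'$.

Evaluating at $e_1$ shows that $\varphi\,g\rho_i\,\varphi^{-1}=g^{-1}\rho_i$ holds exactly, and not only up to a scalar. Thus $\varphi$ commutes with $\Gamma^+$. It therefore fixes $A$ pointwise, and it fixes the coordinate functionals $(b_i^\pm)^*$. It follows that $g\rho_2a_1^+$ and $g^{-1}\rho_2a_1^+$ have the same coordinate at $b_1^-$. But these vectors are
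\[ a_1^-+c_1^-\qquad\text{and}\qquad a_1^--c_1^-+c_2^--b_1^-, \]
a contradiction.
\end{proof}

\section{An upper bound on the rank}\label{sbound}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $\sigma_1,\dots,\sigma_{r-1}$ be generators as in Lemma~\ref{SW}.

Suppose that $p$ is odd, and let $m=\lfloor(r+1)/4\rfloor$. The involutions $\sigma_{4i-3}\sigma_{4i-2}$ with $1\le i\le m$ commute, and they are independent by the intersection property. So they generate an elementary abelian group of order $2^m$.

Commutators of lifts to $\GL(n,\overline{\FF}_p)$ define an alternating form on this group. Let its radical have rank $m-2a$. The preimage of the radical is diagonalisable and has at least $m-2a+1$ distinct weights. Each weight space has dimension divisible by $2^a$. So $n\ge2^a(m-2a+1)\ge m$, and $r\le4n+2$.

Suppose now that $p=2$, and let $m=\lfloor(r+1)/5\rfloor$. The groups $\gen{\sigma_{5i-4},\sigma_{5i-3},\sigma_{5i-2}}$ with $1\le i\le m$ commute with each other, and each is generated by three involutions. None is abelian. Otherwise some $\sigma_j$ would have order $2$, and the simple group would have a subgroup of index $2$ by~\cite[Lemma 6.1]{LV}. So the $i$th group contains two involutions $x_i,y_i$ that do not commute.

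In characteristic $2$, each involution lifts uniquely to an involution of $\GL(n,\overline{\FF}_2)$, and commuting involutions have commuting lifts. Choose a vector $v$ and a functional $\phi$ such that $\phi((x_iy_i-y_ix_i)v)\ne0$ for all $i$. The alternating form $(x,y)\mapsto\phi((xy-yx)v)$ is then non-degenerate on the span of the $2m$ matrices $x_i,y_i$. The matrices that annihilate $v$ form a totally isotropic subspace of codimension at most $n$. So $m\le n$, and $r\le5n+3$.

Finally, a classical group of Lie rank $\ell$ has dimension at most $2\ell+2$.
\end{proof}

\section{Conclusion and open problems}\label{conclusion}

Theorems~\ref{rankr} and~\ref{bound} show that the highest rank of a chiral polytope for a simple classical group grows linearly with the Lie rank, uniformly in the type and the field. The constants $1/4$ and $10$ are far apart. It would be interesting to find the true constant for each type, and to know whether it depends on the characteristic.

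In rank four our results do not give a complete classification. Corollary~\ref{cor} leaves finitely many families of Lie type. Among them, $\PSL(3,q)$ is settled in~\cite{LV}, and~\cite{LMO} shows that some groups $\PSL(2,q)$ are true exceptions. The method of Section~\ref{srank4} does not reach the groups ${}^2F_4(q)$, nor the other linear, unitary and symplectic groups of small rank, except for the groups $\mathrm{Sp}(2m,2^f)$ with $m\ge3$, which are of type $B_m$. It also misses the orthogonal groups of small dimension congruent to $2$ modulo $4$. Are all but finitely many simple groups of Lie rank at least two automorphism groups of chiral polytopes of rank four?

We have not computed the bound on $q$ in Section~\ref{srank4}, so the finitely many exceptions in Theorem~\ref{rank4} are not identified. Finally, we do not know which exceptional groups are automorphism groups of chiral polytopes of rank five.

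\end{document}
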